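# Online Budgeted Allocation with Laminar Budgets: A First-Fit Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the AdWords problem, impressions arrive online and are sold to advertisers with limited budgets. Kell and Panigrahi (EC 2016) allowed each advertiser a laminar family of budgets, and proved that the optimal competitive ratio for small bids remains $e/(e-1)$. Their proof uses a transformed dual program and a dynamically maintained system of labels. Later, more general approaches use polymatroid water levels, Fenchel duality, or martingale inequalities.

We give a short elementary proof. Each advertiser's family of budgets is cut into thin identical copies, and each bid is recorded in the first copy that has room for it. The analysis adds two inequalities between finite sums. It uses laminarity only through the fact that the maximal sets of a laminar family are disjoint. The algorithm is deterministic and integral. If bids are at most an $\epsilon$ fraction of budgets, it earns a $1-1/e-O(\sqrt\epsilon)$ fraction of the optimum, regardless of the number of budgets or the depth of their nesting.

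## I. Introduction

The AdWords problem of Mehta, Saberi, Vazirani, and Vazirani [7] asks a publisher to assign a stream of impressions to bidders, each of whom has one budget. An advertiser may want finer control, such as an overall budget, a cap for each country, and a cap for each city. Kell and Panigrahi [5] modeled such contracts as *AdWords with laminar budgets* (AdLaminar).

In this problem, a finite set $U$ of bidders and a finite set $K$ of *dimensions* are given offline. Bidder $u$ has a family $S_u$ of subsets of $K$, called *constraints*. The family is *laminar*: any two members are disjoint or nested. Each $s\in S_u$ has a budget $B_u^{(s)}>0$, which caps the total revenue from $u$ on the dimensions in $s$.

An arriving impression $v$ reveals a bid $r_{uv}^{(k)}\ge 0$ for every bidder $u$ and dimension $k$. The algorithm irrevocably assigns $v$ to at most one bidder, and collects that bidder's bids on a set of dimensions of its choice, subject to the budgets. We write ALGO for its revenue and OPT for the offline optimum. The competitive ratio is the worst-case value of OPT/ALGO.

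For a vector $x$ indexed by dimensions, let $x(s)=\sum_{k\in s}x^{(k)}$. Bids are *$\epsilon$-small* if

$$r_{uv}(s)\le \epsilon B_u^{(s)}\qquad\text{for all } u,\ v,\text{ and } s\in S_u. \tag{1}$$

The *small bids assumption* refers to the limit $\epsilon\to0$. Our goal is to reprove the main result of [5].

**Theorem 1** (Kell and Panigrahi). *With small bids, the best competitive ratio achievable for AdLaminar is $e/(e-1)$.*

The lower bound already holds for a single budget [7], so the work lies in the upper bound. The usual algorithm discounts a bid according to the fraction of the budget already spent. With nested budgets, it is unclear what this fraction should be. Take the example from [5] of a bidder with budget 1 on $\{1\}$ and budget 2 on $\{1,2\}$. Once dimension 1 is exhausted, half of the larger budget is gone, although dimension 2 has earned nothing. The labels of [5] are built to decide how full dimension 2 is in such situations.

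We let a packing rule decide. Each bidder receives a sequence of *slabs*, and every slab is a scaled-down copy of her *entire* family of budgets. Revenue on a dimension goes into the first slab with room for that dimension, and later slabs are discounted more heavily. In the example, dimension 1 uses about half of the larger budget in every slab, so dimension 2 still has room in the first. Each slab can then be analyzed without reference to the others. This gives the following explicit form of the upper bound.

**Theorem 2.** *For every $0<\epsilon\le 1/9$, there is a deterministic algorithm for AdLaminar such that, on all instances with $\epsilon$-small bids,*

$$\mathrm{ALGO}\ge\bigl(1-e^{-1+3\sqrt\epsilon}\bigr)\,\mathrm{OPT}.$$

This algorithm uses $\epsilon$ to set the width of its slabs. Although Theorem 1 does not require it, the same argument also works when $\epsilon$ is unknown.

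**Theorem 3.** *There is a single deterministic algorithm for AdLaminar such that, for every $0<\epsilon<1$ and all instances with $\epsilon$-small bids,*

$$\mathrm{ALGO}\ge(1-1/e-2\sqrt\epsilon)\,\mathrm{OPT}.$$

**Related Work.** The ratio $e/(e-1)$ was obtained for online matching by Karp, Vazirani, and Vazirani [4], for $b$-matching with large $b$ by Kalyanasundaram and Pruhs [3], and for AdWords by Mehta *et al.* [7]. Cutting a single budget into slabs with exponential discounts is the idea of [7], and our finite bound has the form $1-(1+1/b)^{-b}$ found in [3]. Our last step splits each unit of revenue into two parts, as the primal-dual analysis of Buchbinder, Jain, and Naor [1] does. Pairing a greedy bound with a charge for blocked dimensions also appears in the analysis of non-laminar budgets in [5].

Laminar budgets are a special case of polymatroid constraints, which were studied by Wang and Wong [9] and by Hathcock *et al.* [2]. The latter develop a theory of water levels based on principal partitions. Their integral algorithm loses only $O(\epsilon)$, but it needs bids to be small relative to every positive marginal of the rank function. For laminar budgets, these marginals include differences between budgets, which (1) does not control.

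Patton [8] obtained the ratio $e/(e-1)$ for fractional allocation with any concave, diminishing-returns objective. That work is the closest in spirit to ours, since its potential function averages the objective over scaled copies of the budgets. It analyzes a continuous greedy process by Fenchel duality, and uses water levels to show that polymatroid budgets fit the framework. Kesselheim *et al.* [6] gave an existential proof of the same fractional guarantee through minimax and a martingale inequality.

These results cover objectives that we do not treat. For AdLaminar, our simplification comes from letting the scaled copies *partition* the revenue by first fit, whereas in [8] every copy sees the whole allocation. We then need no water levels, duality, derivatives, or passage from fractional to integral assignments.

**Paper Organization.** Section II proves Theorem 2, and with it the upper bound in Theorem 1. Appendix A includes the standard lower bound for completeness. Appendix B proves Theorem 3.

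## II. AdWords with Laminar Budgets (AdLaminar)

Throughout this section, bids are $\epsilon$-small with $0<\epsilon\le1/9$. Set

$$\delta=\sqrt\epsilon,\qquad n=\left\lfloor \frac1{\delta+\epsilon}\right\rfloor .$$

### A. Slab Scheme

Each bidder has slabs $1,\dots,n$, and every collected bid is recorded in exactly one of them. Let $R_{ui}^{(k)}$ be the revenue from bidder $u$ on dimension $k$ recorded so far in slab $i$.

- A constraint $s\in S_u$ is *full* in slab $i$ if $R_{ui}(s)\ge\delta B_u^{(s)}$.
- The *level* $\ell(u,k)$ is the first slab in which no constraint of $u$ containing $k$ is full. If there is no such slab, then $\ell(u,k)=n+1$.

Recorded revenue is never moved or removed, so levels never decrease.

For $1\le i\le n+1$, give level $i$ the weight

$$w_i=1-(1+\delta)^{\,i-n-1}.$$

Then $1>w_1>\dots>w_{n+1}=0$ and $w_i-w_{i+1}=\delta(1-w_i)$. Telescoping gives

$$w_1=w_\ell+\delta\sum_{i<\ell}(1-w_i)\qquad\text{for } 1\le \ell\le n+1. \tag{2}$$

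### B. Algorithm Definition

When impression $v$ arrives, the algorithm performs two steps. Both use the levels as they stand at the arrival of $v$.

1. Assign $v$ to a bidder $u$ maximizing the discounted bid $D_{uv}=\sum_k w_{\ell(u,k)}\,r_{uv}^{(k)}$.
2. For each $k$ with $\ell(u,k)\le n$, collect $r_{uv}^{(k)}$ and record it in slab $\ell(u,k)$.

### C. Algorithm Analysis

We begin by checking the budgets.

**Lemma 4.** *The algorithm never exceeds a budget.*

*Proof.* An impression increases $R_{ui}(s)$ only if some $k\in s$ has level $i$, and in that case $R_{ui}(s)<\delta B_u^{(s)}$ beforehand. By (1), the increase is at most $\epsilon B_u^{(s)}$. Hence $R_{ui}(s)\le(\delta+\epsilon)B_u^{(s)}$ at all times. The total over the $n$ slabs is therefore at most $B_u^{(s)}$. ∎

From now on, $R_{ui}^{(k)}$ and $\ell(u,k)$ denote final values. Let $A_i=\sum_{u,k}R_{ui}^{(k)}$ be the revenue recorded in slab $i$ over all bidders, so that $\mathrm{ALGO}=\sum_{i=1}^nA_i$. Let $O_u^{(k)}$ be the revenue that a fixed optimal solution collects from $u$ on dimension $k$.

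The first inequality comes from the greedy choice.

**Lemma 5.** $\displaystyle\sum_{u,k}w_{\ell(u,k)}\,O_u^{(k)}\le\sum_{i=1}^n w_iA_i.$

*Proof.* Since $w_{n+1}=0$, impression $v$ contributes exactly $\max_uD_{uv}\ge0$ to the right side. If the optimal solution assigns $v$ to $u^*$, then $v$ contributes at most $D_{u^*v}$ to the left side, because the weights $w_{\ell(u^*,k)}$ are nonnegative and can only have fallen since $v$ arrived. If it leaves $v$ unassigned, then $v$ contributes nothing to the left side. ∎

The second inequality says that a slab pays for the dimensions that have moved past it. This is the only step that uses laminarity.

**Lemma 6.** *For every slab $i$,* $\displaystyle\ \delta\sum_{u,k:\ \ell(u,k)>i}O_u^{(k)}\le A_i.$

*Proof.* Fix $u$, and take the inclusion-maximal sets among her constraints that are full in slab $i$. These sets cover every $k$ with $\ell(u,k)>i$, and by laminarity they are disjoint. Since the optimal solution is feasible, each such set $s$ satisfies

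$$\delta\,O_u(s)\le\delta B_u^{(s)}\le R_{ui}(s).$$

Sum over these sets, and then over $u$. ∎

*Proof of Theorem 2.* Apply (2) with $\ell=\ell(u,k)$, multiply by $O_u^{(k)}$, and sum over all $u$ and $k$. Lemmas 5 and 6 give

$$
\begin{aligned}
w_1\,\mathrm{OPT}
&=\sum_{u,k}w_{\ell(u,k)}\,O_u^{(k)}+\sum_{i=1}^n(1-w_i)\,\delta\sum_{u,k:\ \ell(u,k)>i}O_u^{(k)}\\
&\le\sum_{i=1}^nw_iA_i+\sum_{i=1}^n(1-w_i)A_i\\
&=\mathrm{ALGO}.
\end{aligned}
$$

It remains to estimate $w_1=1-(1+\delta)^{-n}$. Since $\ln(1+\delta)\ge\frac{\delta}{1+\delta}$ and $n\ge\frac1{\delta(1+\delta)}-1$,

$$n\ln(1+\delta)\ge\frac1{(1+\delta)^2}-\frac{\delta}{1+\delta}\ge1-3\delta .$$

Thus $w_1\ge1-e^{-1+3\sqrt\epsilon}$. ∎

Letting $\epsilon\to0$ gives the upper bound in Theorem 1.

**Remarks.** The guarantee also holds under two other conventions for the model.

1. The optimal solution may split impressions among bidders and collect partial bids. In Lemma 5, the contribution of $v$ to the left side is still at most $\max_u D_{uv}$.

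2. An assigned impression may be charged automatically, as far as the budgets allow. In that case, simulate our algorithm and copy its assignments. On each maximal exhausted constraint, automatic charging collects the whole budget, and outside these disjoint sets it collects every assigned bid. It therefore earns at least as much as the simulation.

## Appendix A. AdLaminar Lower Bound (Theorem 1)

We recall the construction of [4, 7]. It shows that, for every $\epsilon>0$, no algorithm has competitive ratio below $e/(e-1)$ on $\epsilon$-small bids, even with randomization.

There is one dimension, and there are $N$ bidders with budget 1 each. Fix an integer $m\ge1/\epsilon$ and a uniformly random ordering $\pi$ of the bidders. In round $j=1,\dots,N$, there are $m$ impressions, on which $\pi(j),\dots,\pi(N)$ bid $1/m$ and the others bid 0. Giving round $j$ to $\pi(j)$ shows that $\mathrm{OPT}=N$.

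Fix a deterministic algorithm and let $q=\lceil N/e\rceil$. The last $q$ bidders in $\pi$ pay at most $q$ in total. Consider a round in which $h>q$ bidders are still bidding. Given the input up to and including this round, the last $q$ bidders form a uniformly random subset of these $h$. The round yields revenue at most 1, so the other bidders pay at most $1-q/h$ in expectation. In rounds with $h\le q$ they pay nothing. Hence, as $N\to\infty$,

$$\mathbb E[\mathrm{ALGO}]\le q+\sum_{h=q+1}^N\Bigl(1-\frac qh\Bigr)=N-q\sum_{h=q+1}^N\frac1h=\Bigl(1-\frac1e+o(1)\Bigr)N .$$

Averaging over the random bits gives the same bound for a randomized algorithm. Some fixed ordering $\pi$ therefore holds its expected revenue to this bound. ∎

## Appendix B. AdLaminar Upper Bound for Unknown $\epsilon$ (Theorem 3)

We now index slabs by $t\in[0,1]$ and let each bid determine the width it occupies. As in [5], every dimension is taken to lie in at least one constraint of each bidder.

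### A. Algorithm Definition

The algorithm maintains step functions $t\mapsto R_{ut}^{(k)}$, initially zero. The integral of $R_{ut}^{(k)}$ over $[0,1]$ is the revenue from $u$ on dimension $k$. Slab $t$ has weight $w(t)=1-e^{t-1}$.

When $v$ arrives, a bidder whose bids are all zero has $D_{uv}=0$ and offers nothing to collect. For every other bidder $u$, compute

$$\eta=\max_{s\in S_u}\sqrt{r_{uv}(s)/B_u^{(s)}}\ \in(0,\sqrt\epsilon\,].$$

Call slab $t$ *open* for $k$ if $R_{ut}(s)\le(1-\eta)B_u^{(s)}$ for all $s\in S_u$ containing $k$. Let $\tau_k$ be the least point such that the slabs in $[0,\tau_k]$ that are open for $k$ have total length $\eta$, and let $I_k$ be the set of these slabs. If there is no such point, put $\tau_k=1$ and $I_k=\emptyset$. Define

$$D_{uv}=\sum_k\frac{r_{uv}^{(k)}}{\eta}\int_{I_k}w(t)\,dt .$$

Assign $v$ to a bidder $u$ maximizing $D_{uv}$. For each $k$ with $I_k\ne\emptyset$, collect $r_{uv}^{(k)}$ and add $r_{uv}^{(k)}/\eta$ to $R_{ut}^{(k)}$ for all $t\in I_k$.

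### B. Algorithm Analysis

An impression increases $R_{ut}(s)$ only when it is at most $(1-\eta)B_u^{(s)}$, and the increase is at most $r_{uv}(s)/\eta\le\eta B_u^{(s)}$. Thus $R_{ut}(s)\le B_u^{(s)}$ at all times. Integrating over $t$ shows that no budget is exceeded.

Using final values, let $A(t)=\sum_{u,k}R_{ut}^{(k)}$, so that $\mathrm{ALGO}=\int_0^1A(t)\,dt$. Let $Z_{uk}$ be the set of slabs $t$ in which some $s\in S_u$ containing $k$ has $R_{ut}(s)>(1-\sqrt\epsilon)B_u^{(s)}$. Summing over the maximal such constraints, exactly as in Lemma 6, gives

$$(1-\sqrt\epsilon)\sum_{u,k:\ t\in Z_{uk}}O_u^{(k)}\le A(t)\qquad\text{for every }t. \tag{3}$$

Now consider the computation of $D_{uv}$ for a bidder with a nonzero bid. Every slab that is not open for $k$ at that moment belongs to $Z_{uk}$. The open slabs in $[0,\tau_k]$ have total length at most $\sqrt\epsilon$. Since $w$ is decreasing and $w(1)=0$, the coefficient of $r_{uv}^{(k)}$ in $D_{uv}$ is nonnegative and at least

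$$w(\tau_k)=1-\frac1e-\int_0^{\tau_k}e^{t-1}\,dt\ \ge\ 1-\frac1e-\sqrt\epsilon-\int_{Z_{uk}}e^{t-1}\,dt .$$

Impression $v$ adds $\max_uD_{uv}$ to $\int_0^1w(t)A(t)\,dt$. Compare this with the bidder chosen by the optimal solution, as in Lemma 5, and then apply (3):

$$
\begin{aligned}
\int_0^1w(t)A(t)\,dt
&\ge\sum_{u,k}O_u^{(k)}\Bigl(1-\frac1e-\sqrt\epsilon-\int_{Z_{uk}}e^{t-1}\,dt\Bigr)\\
&\ge\Bigl(1-\frac1e-\sqrt\epsilon\Bigr)\mathrm{OPT}-\frac1{1-\sqrt\epsilon}\int_0^1e^{t-1}A(t)\,dt .
\end{aligned}
$$

Since $w(t)\ge0$ and $w(t)+e^{t-1}=1$, it follows that

$$\mathrm{ALGO}\ge(1-\sqrt\epsilon)\Bigl(1-\frac1e-\sqrt\epsilon\Bigr)\mathrm{OPT}\ge\Bigl(1-\frac1e-2\sqrt\epsilon\Bigr)\mathrm{OPT},$$

which proves Theorem 3. ∎
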